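\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\IE}{\mathbb E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\iten}{\mathbin{\widehat\otimes_\e}}

\title[Sequential compactness of spaces of probability measures]{Sequential compactness of spaces of probability measures and the Nov\'ak number}
\author{Claude}
\date{Autonomous unpublished manuscript}

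\begin{document}

\begin{abstract}
We prove that ZFC does not decide whether the space of probability measures $P(K)$ is sequentially compact for every sequentially compact convex compactum $K$. This statement holds if and only if the class of Banach spaces with weak$^*$ sequentially compact dual ball is closed under injective tensor products. If the splitting number $\fs$ exceeds $\w_1$, then both statements are equivalent to the inequality $\fs<\fn$, where $\fn$ is the least number of nowhere dense sets covering $\beta\w\setminus\w$. In particular, both follow from MA$+\neg$CH. Without convexity, we construct a sequentially compact compactum $K$ with non-sequentially compact $P(K)$ whenever $\fc\le\w_2$. We also show in ZFC that selective sequential pseudocompactness does not pass from $K$ to $P(K)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compactum, that is, a compact Hausdorff space. We write $C(K)$ for the Banach space of continuous real functions on $K$ and $P(K)$ for the set of regular probability measures on $K$, equipped with the weak$^*$ topology. The compactum $P(K)$ contains a closed copy of $K$, and a basic problem is to compare the supply of convergent sequences in these two spaces.

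Banakh and Gabriyelyan \cite{BG} showed that $P(K)$ can be rich in convergent sequences when $K$ is not. Under $\diamondsuit$ they built an infinite compactum $K$ without nontrivial convergent sequences such that $P(K)$ has a dense sequentially compact subspace. We study the opposite direction: {\em if $K$ is sequentially compact, must $P(K)$ be sequentially compact?}

This question is of special interest for {\em convex compacta}, that is, compact convex subsets of locally convex spaces, because it then becomes a question about Banach spaces. Denote by $\W$ the class of Banach spaces $X$ whose dual ball $B_{X^*}$ is weak$^*$ sequentially compact. This classical class contains all weakly compactly generated spaces and all Asplund spaces, see \cite[Chapter XIII]{Die}. The space $P(K)$ is sequentially compact exactly when $C(K)\in\W$. The injective tensor product $X\iten Y$ is a subspace of $C(B_{X^*}\times B_{Y^*})$. So a positive answer for convex compacta would show that $\W$ is closed under injective tensor products.

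Ruess and Werner \cite{RW} studied which properties of Banach spaces pass to injective tensor products and spaces of compact operators. For sequential properties of dual balls, the later results known to us are negative. Plebanek and Sobota \cite{PS} proved that $P(K\times K)$ has uncountable tightness if $K$ carries a measure of uncountable Maharam type. Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca \cite{AMRR} extended this to tensor products and deduced that, under CH, injective tensor products do not preserve the Fr\'echet--Urysohn property of the dual ball. Under $\diamondsuit$, Koszmider and Silber \cite{KS} found a compactum $K$ such that $P(K)$ is countably tight and $P(K\times K)$ is not. These examples rely on a measure of large type.

We show that for sequential compactness there is exactly one further obstruction, and that it is purely combinatorial. Recall that the {\em splitting number} $\fs$ is the least cardinal $\kappa$ such that the cube $2^\kappa$ is not sequentially compact. The {\em Nov\'ak number} $\fn$ is the least number of nowhere dense sets needed to cover $\beta\w\setminus\w$, see \cite{BPS}. Our main result is the following.

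\begin{theorem}\label{t:main}
The following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $P(K)$ is sequentially compact for every sequentially compact convex compactum $K$;
\item[{\rm(ii)}] $X\iten Y\in\W$ for all Banach spaces $X,Y\in\W$;
\item[{\rm(iii)}] $\fs<\fn$, and every regular probability measure on a sequentially compact convex compactum has Maharam type less than $\fs$.
\end{enumerate}
If $\fs>\w_1$, then they are also equivalent to
\begin{enumerate}
\item[{\rm(iv)}] $\fs<\fn$.
\end{enumerate}
\end{theorem}

Below, $\fp$ is the pseudointersection number and $\fh$ is the distributivity number.

\begin{corollary}\label{c:indep}
The statements {\rm(i)} and {\rm(ii)} are independent of ZFC. They are true if $\w_1<\fp=\fs$, in particular under MA$+\neg$CH. They are false under CH, and they are false if $\fh<\fs$.
\end{corollary}

The failure under CH comes from a known example and is close to the results of \cite{AMRR}. The main new points are the positive theorem and the counterexample under $\fn\le\fs$, which uses no measure of large type.

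Without convexity the answer is negative in many more models, including all models of Martin's Axiom. A cardinal $\kappa$ is a {\em caliber of Radon measures} if for every compactum $L$, every $\mu\in P(L)$ and every family $(F_\alpha)_{\alpha<\kappa}$ of closed sets of positive measure, some point of $L$ belongs to $F_\alpha$ for $\kappa$ many $\alpha$.

\begin{theorem}\label{t:general}
There is a sequentially compact compactum $K$ such that $P(K)$ is not sequentially compact, provided that one of the following conditions holds:
\begin{enumerate}
\item[{\rm(a)}] $\fn\le\fs$ \textup{(}for example, $\fh<\fs$\textup{)};
\item[{\rm(b)}] $\fp=\fh$;
\item[{\rm(c)}] $\fs$ is not a caliber of Radon measures \textup{(}for example, $\fs=\fc$\textup{)}.
\end{enumerate}
In particular, such a compactum exists if $\fc\le\w_2$.
\end{theorem}

Case (c) is an application of a familiar construction, compare \cite{AMN,MPZ}; the new cases are (a) and (b). We do not know whether the conclusion of Theorem~\ref{t:general} is provable in ZFC. A model in which it fails must satisfy $\fp<\fh=\fs<\min\{\fc,\fn\}$.

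For the weaker property studied in \cite{BG} no extra axiom is needed. A space is {\em selectively sequentially pseudocompact} \cite{DAS} if from every sequence of nonempty open sets one can pick points, one in each set, so that the resulting sequence has a convergent subsequence. By \cite{BG}, under $\diamondsuit$ this property does not pass from $P(K)$ to $K$. The converse implication also fails.

\begin{theorem}\label{t:ssp}
There is a separable zero-dimensional compactum $K$ such that $K$ is selectively sequentially pseudocompact and $P(K)$ is not.
\end{theorem}

Sections~\ref{s:pre}--\ref{s:negative} prepare the proof of Theorem~\ref{t:main}, which is completed in Section~\ref{s:main}. Theorems~\ref{t:general} and \ref{t:ssp} are proved in Section~\ref{s:general}.

\section{Preliminaries}\label{s:pre}

All Banach spaces are real. For a measure $\mu$ we write $\mu(f)$ for $\int f\,d\mu$. The {\em Maharam type} of $\mu$ is understood as the density of $L_2(\mu)$.

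Let $K$ be a compactum. We call a linear subspace $E\subseteq C(K)$ {\em tame} if every sequence in $P(K)$ has a subsequence that converges pointwise on $E$. By the Jordan decomposition, every bounded sequence of signed measures then has such a subsequence. By the Hahn--Banach theorem, a closed subspace of $C(K)$ is tame if and only if it belongs to $\W$.

For a convex compactum $K$, let $A(K)\subseteq C(K)$ be the Banach space of continuous affine functions. It contains the constants and separates points, so it generates a dense subalgebra of $C(K)$.

\begin{lemma}\label{l:bary}
If $K$ is a sequentially compact convex compactum, then $A(K)$ is tame.
\end{lemma}

\begin{proof}
Each $\mu\in P(K)$ has a barycenter $b(\mu)\in K$, which satisfies $\mu(f)=f(b(\mu))$ for all $f\in A(K)$. Given a sequence of measures, take a subsequence whose barycenters converge.
\end{proof}

The space $X\iten Y$ is the completion of $X\otimes Y$ in the norm
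\[
\Big\|\sum_i x_i\otimes y_i\Big\|_\e=\sup\Big\{\Big|\sum_i x^*(x_i)\,y^*(y_i)\Big|:x^*\in B_{X^*},\ y^*\in B_{Y^*}\Big\}.
\]
Our functionals on it come from the following standard fact.

\begin{lemma}\label{l:integral}
Let $\nu$ be a probability measure and let $U,V:X\to L_\infty(\nu)$ be operators of norm at most $1$. Then $x\otimes y\mapsto\nu(Ux\cdot Vy)$ defines a functional of norm at most $1$ on $X\iten X$.
\end{lemma}

\begin{proof}
Identify the Banach algebra $L_\infty(\nu)$ with $C(S)$ for a compactum $S$. For each $s\in S$ the functionals $x\mapsto(Ux)(s)$ and $y\mapsto(Vy)(s)$ lie in $B_{X^*}$. Hence $\|\sum_iUx_i\cdot Vy_i\|_\infty\le\|\sum_ix_i\otimes y_i\|_\e$.
\end{proof}

We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $A\subsetneq^*B$ if in addition $B\setminus A$ is infinite. A family $\DD$ of infinite subsets of $\w$ is {\em dense} if every infinite subset of $\w$ almost contains a member of $\DD$. It is {\em open} if every infinite set that is almost contained in a member of $\DD$ belongs to $\DD$. In these terms:
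\begin{itemize}
\item $\fh$ is the least number of dense open families whose intersection is not dense;
\item $\fn$ is the least number of dense open families such that no free ultrafilter meets all of them;
\item $\fp$ is the least size of a family of subsets of $\w$ whose finite intersections are infinite and which has no infinite pseudointersection.
\end{itemize}
We use the following well-known facts. For the first two, see \cite{Blass}; the third is proved by a recursion of length at most $\fc$.
\begin{enumerate}
\item[(F1)] $\w_1\le\fp\le\fh\le\fs\le\fc$, the cardinal $\fh$ is regular, $\cf(\fs)>\w$, and every set of fewer than $\fs$ reals is Lebesgue null.
\item[(F2)] Given fewer than $\fs$ bounded real sequences, every infinite subset of $\w$ has an infinite subset along which all of them converge.
\item[(F3)] Every indexed family of at most $\fc$ sets, each of size $\fc$, has an injective choice function.
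\end{enumerate}
We also fix a {\em splitting family} $(Z_\alpha)_{\alpha<\fs}$ of subsets of $\w$. Thus for every infinite $M\subseteq\w$ there is $\alpha$ such that $M\cap Z_\alpha$ and $M\setminus Z_\alpha$ are both infinite.

A {\em base tree} is a dense family $T=\bigcup_{\alpha<\fh}T_\alpha$ such that
\begin{itemize}
\item each level $T_\alpha$ is a maximal almost disjoint family of infinite subsets of $\w$;
\item if $\beta<\alpha$ and $t\in T_\alpha$, then $t\subsetneq^*u$ for some $u\in T_\beta$.
\end{itemize}
Base trees exist by a theorem of Balcar, Pelant and Simon \cite{BPS}, see also \cite[Theorem~6.20]{Blass}. That theorem is usually stated with $\subseteq^*$ in place of $\subsetneq^*$; the proof of Lemma~\ref{l:refine} below turns such a tree into a base tree in our sense.

The members of $T$ are called {\em nodes}. Two nodes are either $\subseteq^*$-comparable or almost disjoint. The nodes that almost contain a given node form a chain of size less than $\fh$. For $u\in T$ we put $\dn u=\{t\in T:t\subseteq^*u\}$. Every infinite set $M\subseteq\w$ almost contains $\fc$ many nodes, since it contains an almost disjoint family of size $\fc$. In particular, $t\subsetneq^*M$ for some node $t$.

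The next two lemmas are in the spirit of \cite{BPS}. We include the proofs.

\begin{lemma}\label{l:refine}
For any dense open families $\DD_\alpha$, $\alpha<\fh$, there is a base tree $T'$ with $T'_\alpha\subseteq\DD_\alpha$ for all $\alpha<\fh$.
\end{lemma}

\begin{proof}
Start with a base tree $T$ and define $T'_\alpha$ by recursion. Consider the sets in $\DD_\alpha$ that are almost contained in a member of $T_\alpha$ and are $\subsetneq^*$-below a member of $T'_\beta$ for every $\beta<\alpha$. They form a dense family because $\alpha<\fh$. Let $T'_\alpha$ be a maximal almost disjoint subfamily of this family. By density, it is a maximal almost disjoint family on $\w$.

Each $t\in T_\alpha$ has infinite intersection with some $t'\in T'_\alpha$, and then $t'\subseteq^*t$. So $T'$ is dense.
\end{proof}

\begin{lemma}\label{l:novak}
We have $\fn\le\fs$ if and only if there is a base tree all of whose chains have size less than $\fs$. In particular, $\fs<\fn$ implies that $\fs=\fh$, and hence that $\fs$ is regular.
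\end{lemma}

\begin{proof}
Let $T$ be such a tree. By (F3), choose pairwise distinct nodes $t(M,\xi)\subseteq^*M$, where $M\subseteq\w$ is infinite and $\xi<\fs$. Let $\DD_\xi$ be the dense open family of all infinite sets almost contained in $t(M,\xi)$ for some $M$. A free ultrafilter meeting every $\DD_\xi$ would contain $\fs$ distinct nodes, and these would form a chain. So $\fn\le\fs$.

Chains in a base tree have size at most $\fh$. Hence if $\fh<\fs$, then every base tree is as required. This also gives the last assertion of the lemma.

It remains to consider the case $\fn\le\fs=\fh$. Take dense open families $\DD_\alpha$, $\alpha<\fh$, such that no free ultrafilter meets all of them, and let $T'$ be given by Lemma~\ref{l:refine}. A chain of size $\fh$ in $T'$ would meet cofinally many levels. A free ultrafilter containing it would contain a node of every level, which is impossible.
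\end{proof}

\section{Measures of large type on convex compacta}\label{s:type}

The arguments of this section adapt known ones. Part (1) of the next proposition is a version, for sequential compactness, of the results on squares in \cite{PS,AMRR}. Part (2) follows the approach to Pe\l czy\'nski's conjecture above $\w_1$ due to Argyros \cite{Arg}, see also \cite{Tal}.

\begin{proposition}\label{p:type}
Assume that $\fs$ is regular. Let $K$ be a convex compactum carrying a measure $\mu\in P(K)$ of Maharam type at least $\fs$. Then
\begin{enumerate}
\item[{\rm(1)}] $A(K)\iten A(K)\notin\W$;
\item[{\rm(2)}] if $\fs>\w_1$, then $K$ is not sequentially compact.
\end{enumerate}
\end{proposition}

\begin{proof}
If a set $F$ is $L_2(\mu)$-dense in the unit ball of $A(K)$, then the finite products of elements of $F$ span a dense subspace of $L_2(\mu)$. So $|F|\ge\fs$. Since $\cf(\fs)>\w$, there are $\delta>0$ and functions $f_\alpha$, $\alpha<\fs$, in the unit ball of $A(K)$ whose mutual $L_2(\mu)$-distances are at least $\delta$.

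By Maharam's theorem \cite[\S332]{Fre}, the measure algebra of $\mu$ has a measure-preserving embedding into the measure algebra of the Haar measure $\lambda$ on $\{-1,1\}^I$, for some set $I$. This gives an operator $J:A(K)\to L_\infty(\lambda)$ of norm at most $1$ that preserves $L_2$-norms. Put $g_\alpha=Jf_\alpha$. Whenever we pass to a subfamily of size $\fs$, we index it by $\fs$ again.
\smallskip

(1) For $B\subseteq I$ let $\IE_B$ be the conditional expectation with respect to the coordinates in $B$. Put $\eta=\delta/10$ and choose finite sets $F_\alpha\subseteq I$ with $\|g_\alpha-\IE_{F_\alpha}g_\alpha\|_2<\eta$. Passing to a subfamily, we may assume that the sets $F_\alpha$ form a $\Delta$-system with root $R$. The range of $\IE_R$ is finite-dimensional, so we may also assume that the functions $\IE_Rg_\alpha$ are at mutual distances less than $\eta$. Since $9\eta<\delta$, at most one $\alpha$ satisfies $\|g_\alpha-\IE_Rg_\alpha\|_2<4\eta$, and we discard it.

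For $n\in\w$ put $B_n=R\cup\bigcup\{F_\alpha:n\in Z_\alpha\}$ and
\[
\Phi_n(f\otimes f')=\lambda(Jf\cdot Jf')-\lambda(\IE_{B_n}Jf\cdot\IE_{B_n}Jf').
\]
The second term equals $\iiint (Jf)(x,y)\,(Jf')(x,y')\,dx\,dy\,dy'$, where $x$ runs over $\{-1,1\}^{B_n}$ and $y,y'$ run over $\{-1,1\}^{I\setminus B_n}$. By Lemma~\ref{l:integral}, $\Phi_n$ is a functional of norm at most $2$ on $A(K)\iten A(K)$. Moreover,
\[
\Phi_n(f_\alpha\otimes f_\alpha)=\|g_\alpha-\IE_{B_n}g_\alpha\|_2^2.
\]
If $n\in Z_\alpha$, then $F_\alpha\subseteq B_n$ and this number is less than $\eta^2$. If $n\notin Z_\alpha$, then $B_n\cap F_\alpha=R$, so $\IE_{B_n}\IE_{F_\alpha}=\IE_R$ and $\|\IE_{B_n}g_\alpha-\IE_Rg_\alpha\|_2<\eta$. In this case the number is at least $9\eta^2$. As $(Z_\alpha)_{\alpha<\fs}$ is splitting, no subsequence of $(\Phi_n)_{n\in\w}$ is weak$^*$ convergent.
\smallskip

(2) For a finite set $F\subseteq I$ let $w_F(x)=\prod_{i\in F}x(i)$ be the corresponding Walsh function. Let $S_\alpha$ be the union of all finite sets $F$ with $\lambda(g_\alpha w_F)\ne0$. Then $S_\alpha$ is countable and $g_\alpha$ depends only on the coordinates in $S_\alpha$.

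If $S\subseteq I$ and $|S|<\fs$, then the functions depending only on $S$ form a subspace of $L_2(\lambda)$ of density less than $\fs$. So $S_\alpha\subseteq S$ for fewer than $\fs$ indices $\alpha$. Passing to a subfamily, we can therefore choose coordinates
\[
i_\alpha\in S_\alpha\setminus\bigcup_{\beta<\alpha}S_\beta\qquad(\alpha<\fs).
\]
The set $\{\beta\ne\alpha:i_\beta\in S_\alpha\}$ is a countable subset of $\alpha$, so it is bounded in $\alpha$ if $\cf(\alpha)=\w_1$. Since $\fs>\w_1$ is regular, the Pressing Down Lemma gives one bound that works for $\fs$ many such $\alpha$. Keeping only those above this bound, we may assume that
\begin{equation}\label{eq:free}
i_\beta\notin S_\alpha\quad\mbox{whenever }\alpha\ne\beta.
\end{equation}

For each $\alpha$ choose a Walsh function $w_\alpha$ that involves the coordinate $i_\alpha$ and satisfies $c_\alpha:=\lambda(g_\alpha w_\alpha)\ne0$. It involves only coordinates from $S_\alpha$. For a finite set $H\subseteq\fs$ consider the Riesz product $r_H=\prod_{\beta\in H}(1+w_\beta)\ge0$. Expanding it and using (\ref{eq:free}), we obtain
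\[
\lambda(r_H)=1\quad\mbox{and}\quad\lambda(g_\alpha r_H)=\lambda(g_\alpha)+c_\alpha\mathbf 1_H(\alpha).
\]
Let $\varphi_n\in B_{A(K)^*}$ be a weak$^*$ cluster point of the net of functionals $f\mapsto\lambda(Jf\cdot r_H)$, where $H$ runs over the finite subsets of $\{\alpha:n\in Z_\alpha\}$. Then $\varphi_n(f_\alpha)=\lambda(g_\alpha)+c_\alpha\mathbf 1_{Z_\alpha}(n)$ for all $n$ and $\alpha$. So $(\varphi_n)_{n\in\w}$ has no weak$^*$ convergent subsequence. By Lemma~\ref{l:bary}, $K$ is not sequentially compact.
\end{proof}

\section{An implication of $\fs<\fn$}\label{s:positive}

In this section we turn a sequence of measures without convergent subsequences into one measure of large type. Haydon, Levy and Odell \cite{HLO} did this for sequences that have no convergent convex block subsequence. Our hypothesis concerns only subsequences, and the oscillation of second moments takes the place of convex combinations.

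\begin{lemma}\label{l:square}
Assume that $\fs<\fn$. Let $K$ be a compactum such that every measure in $P(K)$ has Maharam type less than $\fs$. If $E\subseteq C(K)$ is a tame subspace, then so is $E^2:=\operatorname{span}\{fg:f,g\in E\}$.
\end{lemma}

\begin{proof}
Suppose that $E^2$ is not tame. By polarization, there is a sequence $(\mu_n)_{n\in\w}$ in $P(K)$ such that for every infinite $M\subseteq\w$ the sequence $(\mu_n(f^2))_{n\in M}$ diverges for some $f\in E$.

Say that an infinite set $M$ {\em decides} a function $g\in E$ if $\lim_{n\in M}\mu_n(fg)$ exists for all $f\in E$. The functions decided by $M$ form a linear subspace of $E$. For each $g\in E$, every infinite set has an infinite subset deciding $g$, because $E$ is tame and the sequence of signed measures $(g\mu_n)_{n\in\w}$ is bounded.

\begin{claim}\label{cl:step}
For every infinite $M\subseteq\w$ there are $f\in E$, $\delta>0$ and an infinite set $t\subseteq M$ deciding $f$ such that $\lim_{n\in t}\mu_n((f-g)^2)\ge\delta$ for every $g\in E$ decided by $M$.
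\end{claim}

\begin{proof}
Choose $f\in E$ with
\[
\delta:=\limsup_{n\in M}\mu_n(f^2)-\liminf_{n\in M}\mu_n(f^2)>0.
\]
Choose $t\subseteq M$ that decides $f$ and along which $\mu_n(f^2)$ tends to this upper limit. If $M$ decides $g$, then the difference $\mu_n((f-g)^2)-\mu_n(f^2)=\mu_n((g-2f)g)$ converges along $M$. Therefore
\[
\lim_{n\in t}\mu_n((f-g)^2)=\delta+\liminf_{n\in M}\mu_n((f-g)^2)\ge\delta.\qedhere
\]
\end{proof}

By Lemma~\ref{l:novak}, $\fh=\fs$. By recursion on $\alpha<\fs$ we construct maximal almost disjoint families $T_\alpha$, together with functions $f_{\alpha,t}\in E$ and numbers $\delta_{\alpha,t}>0$ for $t\in T_\alpha$, such that for every $t\in T_\alpha$:
\begin{enumerate}
\item[(1)] $t$ decides $f_{\alpha,t}$;
\item[(2)] for every $\beta<\alpha$ there is $u\in T_\beta$ with $t\subseteq^*u$ and $\lim_{n\in t}\mu_n((f_{\alpha,t}-f_{\beta,u})^2)\ge\delta_{\alpha,t}$.
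\end{enumerate}
Suppose that the construction has been done below $\alpha$. Since $\alpha<\fh$, the infinite sets $M$ that are almost contained in some $u_\beta\in T_\beta$ for every $\beta<\alpha$ form a dense family. By (1), such a set $M$ decides all the functions $f_{\beta,u_\beta}$. So Claim~\ref{cl:step} shows that the sets $t$ admitting a function and a number as in (1) and (2) form a dense family. Let $T_\alpha$ be a maximal almost disjoint subfamily of it. This completes the recursion.

Since $\fs<\fn$, there is a free ultrafilter $\mathcal U$ that contains a set $t_\alpha\in T_\alpha$ for every $\alpha<\fs$. For $\beta<\alpha$ the set $t_\alpha\cap t_\beta$ is infinite, so $t_\beta$ is the set $u$ given by (2) for $t=t_\alpha$. Let $\mu\in P(K)$ be the limit of $(\mu_n)_{n\in\w}$ along $\mathcal U$. Then
\[
\|f_{\alpha,t_\alpha}-f_{\beta,t_\beta}\|^2_{L_2(\mu)}\ge\delta_{\alpha,t_\alpha}\qquad(\beta<\alpha<\fs).
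\]
As $\cf(\fs)>\w$, some positive number is a lower bound for $\fs$ many of the numbers $\delta_{\alpha,t_\alpha}$. So $\mu$ has Maharam type at least $\fs$, a contradiction.
\end{proof}

\begin{proposition}\label{p:positive}
Assume that $\fs<\fn$. Let $K$ be a sequentially compact convex compactum such that every measure in $P(K)$ has Maharam type less than $\fs$. Then $P(K)$ is sequentially compact.
\end{proposition}

\begin{proof}
Put $E_0=A(K)$ and $E_{j+1}=E_j^2$. By Lemmas~\ref{l:bary} and \ref{l:square}, every $E_j$ is tame. These spaces increase, and a diagonal argument shows that their union is tame. This union is the algebra generated by $A(K)$, so it is dense in $C(K)$. A sequence of probability measures that converges on a dense subspace of $C(K)$ converges in $P(K)$.
\end{proof}

\section{A key Lemma}\label{s:key}

The counterexamples use vectors that linear functionals eventually fail to see, although a quadratic form sees all of them.

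Let $\ell_1^n$ be $\mathbb R^n$ with the $\ell_1$-norm, the basis $e_0,\dots,e_{n-1}$ and the usual inner product $\langle\cdot,\cdot\rangle$. Let
\[
G=\Big(\bigoplus_{n\in\w}\ell_1^n\Big)_{\ell_\infty}.
\]
For an infinite set $A=\{a_0<a_1<\dots\}\subseteq\w$ define $f_A\in G$ by
\[
f_A(n)=\begin{cases}e_{a_{i+1}}-e_{a_i}&\mbox{if $n=a_{i+2}$ for some $i\in\w$},\\
0&\mbox{otherwise}.\end{cases}
\]
Then $\|f_A\|=2$ and $f_A$ vanishes outside $A$.

For $B\subseteq\w$ let $\pi_B:G\to G$ be the projection onto the coordinates in $B$. For $\varphi\in G^*$ put $|\varphi|(B)=\|\varphi\circ\pi_B\|$. Since $G$ is an $\ell_\infty$-sum, $|\varphi|$ is a finitely additive measure on $\w$ of total mass $\|\varphi\|$. Clearly,
\begin{equation}\label{eq:mass}
|\varphi(f_A)|\le2\,|\varphi|(B)\quad\mbox{whenever }A\subseteq B.
\end{equation}

A {\em block sequence} is a sequence $\psi=(\psi_k)_{k\in\w}$ in $B_{G^*}$ for which there are nonempty finite sets $I_k\subseteq\w$ with $\max I_k<\min I_{k+1}$ and $\psi_k=\psi_k\circ\pi_{I_k}$. There are $\fc$ block sequences.

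\begin{lemma}\label{l:key}
For every block sequence $\psi$, the family $\DD_\psi$ of all infinite sets $A\subseteq\w$ such that
\[
\lim_{k\to\infty}\psi_k(f_B)=0\quad\mbox{for every infinite }B\subseteq^*A
\]
is dense and open.
\end{lemma}

\begin{proof}
Openness is clear. Let $M\subseteq\w$ be infinite. Shrinking $M$, we may assume that it meets each $I_k$ in at most one point. For $m<n$ let $e_{m,n}\in G$ have the value $e_m$ at $n$ and $0$ elsewhere. Put $c(m,n)=\psi_k(e_{m,n})$ if $n\in I_k$, and $c(m,n)=0$ if $n$ lies in no $I_k$. Then $|c(m,n)|\le1$.

Apply Ramsey's theorem to finer and finer finite partitions of $[-1,1]$ and diagonalize. This gives an infinite set $A\subseteq M$ and a real number $r$ such that
\begin{equation}\label{eq:ramsey}
\lim_{l\to\infty}\sup\{|c(m,n)-r|:m,n\in A,\ l\le m<n\}=0.
\end{equation}
Let $B=\{b_0<b_1<\dots\}\subseteq^*A$. For all large $k$, either $B\cap I_k=\emptyset$, or $B\cap I_k=\{b_{i+2}\}$ with $b_i,b_{i+1},b_{i+2}\in A$. In the first case $\psi_k(f_B)=0$. In the second case
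\[
\psi_k(f_B)=c(b_{i+1},b_{i+2})-c(b_i,b_{i+2}),
\]
where $i\to\infty$ as $k\to\infty$. By (\ref{eq:ramsey}), $\psi_k(f_B)\to0$. So $A\in\DD_\psi$.
\end{proof}

\section{An implication of $\fn\le\fs$}\label{s:negative}

Haydon \cite{Hay} and Hagler and Odell \cite{HO} used tree-like families of subsets of $\w$ to construct small Banach spaces outside $\W$. We replace characteristic functions by the vectors $f_A$. The resulting space belongs to $\W$, and the characteristic functions reappear in its tensor square.

\begin{proposition}\label{p:negative}
If $\fn\le\fs$, then there is a Banach space $X\in\W$ such that $X\iten X\notin\W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:novak}, there is a base tree $T$ all of whose chains have size less than $\fs$. Since $\cf(\fs)>\w$, any union of countably many chains also has size less than $\fs$.

For a block sequence $\psi$, a number $\e>0$ and an infinite set $M\subseteq\w$, put
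\[
H(\psi,\e,M)=\{t\in T:|\psi_k|(t)>\e\mbox{ for infinitely many }k\in M\}.
\]
Consider all quadruples $(\psi,\e,M,u)$, where $u\in T$, for which the set $H(\psi,\e,M)\cap\dn u$ has size $\fc$. There are at most $\fc$ of them. By (F3), we can assign to each such quadruple a node in the corresponding set, so that distinct quadruples get distinct nodes. We call $\psi$ the {\em label} of the node assigned to $(\psi,\e,M,u)$. Thus each node has at most one label.

A node $t$ is {\em $\psi$-null} if it is almost contained in a node with label $\psi$. A given node is $\psi$-null for fewer than $\fh$ block sequences $\psi$. So, by Lemma~\ref{l:key}, for each $t\in T$ we can choose an infinite set $A_t\subseteq t$ such that $A_t\in\DD_\psi$ whenever $t$ is $\psi$-null. Put $x_t=f_{A_t}$. Then
\begin{equation}\label{eq:null}
\lim_{k\to\infty}\psi_k(x_t)=0\quad\mbox{if $t$ is $\psi$-null}.
\end{equation}
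Let $X$ be the closed linear span of $\{x_t:t\in T\}$ in $G$.

\begin{claim}\label{cl:tensor}
$X\iten X\notin\W$.
\end{claim}

\begin{proof}
For $n\in\w$ put
\[
\Phi_n(x\otimes y)=\langle x(n),y(n)\rangle=\frac1{2^n}\sum_{\theta\in\{-1,1\}^n}\langle\theta,x(n)\rangle\,\langle\theta,y(n)\rangle.
\]
Each functional $x\mapsto\langle\theta,x(n)\rangle$ lies in $B_{X^*}$, so $\Phi_n$ has norm at most $1$ on $X\iten X$. Given an infinite set $M\subseteq\w$, choose a node $t\subsetneq^*M$. Then $\Phi_n(x_t\otimes x_t)$ equals $2$ for almost all $n\in A_t$ and equals $0$ for all $n\in M\setminus t$. So $(\Phi_n)_{n\in M}$ is not weak$^*$ convergent.
\end{proof}

It remains to prove that $X\in\W$. The next claim is the main step.

\begin{claim}\label{cl:chains}
Let $\psi$ be a block sequence and $\e>0$. Every infinite $M\subseteq\w$ has an infinite subset $M'$ such that the nodes of $H(\psi,\e,M')$ that are not $\psi$-null are covered by finitely many chains.
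\end{claim}

\begin{proof}
Write $H(L)$ for $H(\psi,\e,L)$. Consider all tuples $(N;t_1,\dots,t_j)$, with $j\ge0$, such that $N\subseteq M$ is infinite, the nodes $t_i$ are pairwise almost disjoint, and $|\psi_k|(t_i)>\e$ for all $k\in N$ and all $i$. For large $k$ the sets $t_i\cap I_k$ are pairwise disjoint, so $j\le1/\e$.

Choose a tuple with the largest possible $j$ and, subject to this, with the largest possible number of $\psi$-null nodes. It has the following properties.
\begin{enumerate}
\item[(1)] Every node of $H(N)$ is comparable with some $t_i$.
\item[(2)] If $v,v'\in\dn t_i$ and $\min\{|\psi_k|(v),|\psi_k|(v')\}>\e$ for infinitely many $k\in N$, then $v$ and $v'$ are comparable.
\item[(3)] If $t_i$ is not $\psi$-null, then $|H(N)\cap\dn t_i|<\fc$.
\end{enumerate}
Indeed, if (1) failed, we could shrink $N$ and add a node to the tuple. If (2) failed, we could shrink $N$ and replace $t_i$ by the pair $v,v'$. If (3) failed, then $H(N)\cap\dn t_i$ would contain a node with label $\psi$. Shrinking $N$ and replacing $t_i$ by this node, we would increase the number of $\psi$-null nodes.

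Fix $i$ such that $t_i$ is not $\psi$-null. We show that every infinite $L\subseteq N$ has an infinite subset $L'$ for which $H(L')\cap\dn t_i$ is a chain.

Suppose that this fails for $L$. Then $H(L')\cap\dn t_i$ contains two almost disjoint nodes for every infinite $L'\subseteq L$. Starting with $L_\emptyset=L$, we can therefore choose, for each $\sigma\in2^{<\w}$, almost disjoint nodes $v_{\sigma0},v_{\sigma1}\in\dn t_i$ and infinite sets $L_{\sigma0},L_{\sigma1}\subseteq L_\sigma$ such that
\[
|\psi_k|(v_{\sigma d})>\e\quad\mbox{for all $d\in\{0,1\}$ and $k\in L_{\sigma d}$}.
\]
For $z\in2^\w$ let $L_z\subseteq L$ be an infinite pseudointersection of the sets $L_{z{\restriction}l}$, $l\in\w$. Choose almost disjoint nodes $v_z,v'_z\in H(L_z)\cap\dn t_i$. By (2), both are comparable with $v_{z{\restriction}l}$ for every $l\ge1$. The inclusion $v_{z{\restriction}l}\subseteq^*v_z$ is impossible, since it would make $v_{z{\restriction}l}$ almost disjoint from $v'_z$. Hence $v_z\subseteq^*v_{z{\restriction}l}$ for all $l\ge1$. It follows that the nodes $v_z$, $z\in2^\w$, are pairwise almost disjoint. They all belong to $H(N)\cap\dn t_i$, which contradicts (3).

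Applying this finitely many times, we find an infinite set $M'\subseteq N$ such that $H(M')\cap\dn t_i$ is a chain for every $t_i$ that is not $\psi$-null. Let $t\in H(M')$ be a node that is not $\psi$-null. By (1), it is comparable with some $t_i$. If $t_i\subseteq^*t$, then $t$ lies in the chain of nodes that almost contain $t_i$. If $t\subseteq^*t_i$, then $t_i$ is not $\psi$-null, and $t$ lies in the chain $H(M')\cap\dn t_i$.
\end{proof}

\begin{claim}\label{cl:block}
Every block sequence $\psi$ has a subsequence that converges pointwise on $X$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:chains} successively with $\e=1,\frac12,\frac13,\dots$, obtaining a decreasing sequence of infinite sets. Let $M$ be an infinite pseudointersection of these sets. Let $S$ be the set of nodes in $\bigcup_{l\ge1}H(\psi,\frac1l,M)$ that are not $\psi$-null. It is covered by countably many chains, so $|S|<\fs$.

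If $t\in T\setminus S$, then either $t$ is $\psi$-null or $\lim_{k\in M}|\psi_k|(t)=0$. By (\ref{eq:null}) and (\ref{eq:mass}), in both cases $\lim_{k\in M}\psi_k(x_t)=0$. By (F2), $M$ has an infinite subset along which $\psi_k(x_t)$ also converges for all $t\in S$. The corresponding subsequence is bounded and converges at every $x_t$, so it converges on $X$.
\end{proof}

\begin{claim}\label{cl:W}
$X\in\W$.
\end{claim}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that every sequence $(\varphi_k)_{k\in\w}$ in $B_{G^*}$ has a subsequence converging pointwise on $X$. Write $\varphi_k=\varphi'_k+\varphi''_k$, where $\varphi'_k=\sum_{n\in\w}\varphi_k\circ\pi_{\{n\}}$. This series converges absolutely, $\|\varphi'_k\|\le1$, and $|\varphi''_k|$ vanishes on finite sets.

Fix $k$ and $\e>0$, and let $Q=\{t\in T:|\varphi''_k|(t)>\e\}$. An almost disjoint subfamily of $Q$ has at most $\|\varphi''_k\|/\e$ members. Take one of the largest size, say $t_1,\dots,t_j$. Then each member of $Q$ is comparable with some $t_i$, and the members of $Q$ comparable with a fixed $t_i$ form a chain. So $Q$ is a union of finitely many chains. By (\ref{eq:mass}), there are fewer than $\fs$ nodes $t$ such that $\varphi''_k(x_t)\ne0$ for some $k$. By (F2), we may assume that $(\varphi''_k)_{k\in\w}$ converges pointwise on $X$.

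The functionals $\varphi'_k$ lie in the unit ball of the $\ell_1$-sum of the finite-dimensional spaces $(\ell_1^n)^*$. Passing to a subsequence, we may assume that they converge coordinatewise to an element $\varphi$ of that ball. By the gliding hump argument, a further subsequence has the form
\[
\varphi'_k=\varphi+2\psi_k+\rho_k,
\]
where $(\psi_k)_{k\in\w}$ is a block sequence and $\|\rho_k\|\to0$. Now Claim~\ref{cl:block} applies.
\end{proof}

Claims~\ref{cl:tensor} and \ref{cl:W} prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

(i)$\Rightarrow$(ii) If $X,Y\in\W$, then $K=B_{X^*}\times B_{Y^*}$ is a sequentially compact convex compactum. By (i), $C(K)$ is tame. Hence its closed subspace $X\iten Y$ belongs to $\W$.
\smallskip

(ii)$\Rightarrow$(iii) Proposition~\ref{p:negative} gives $\fs<\fn$. So $\fs$ is regular by Lemma~\ref{l:novak}. Let $K$ be a sequentially compact convex compactum. By Lemma~\ref{l:bary} and (ii), $A(K)\iten A(K)\in\W$. By Proposition~\ref{p:type}(1), every measure in $P(K)$ has Maharam type less than $\fs$.
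\smallskip

(iii)$\Rightarrow$(i) This is Proposition~\ref{p:positive}.
\smallskip

The implication (iii)$\Rightarrow$(iv) is trivial. Finally, assume that $\w_1<\fs<\fn$. Then $\fs$ is regular by Lemma~\ref{l:novak}, and Proposition~\ref{p:type}(2) gives the second half of (iii). \qed

\begin{proof}[Proof of Corollary~\ref{c:indep}]
Given $\fp$ dense open families, we can construct a $\subseteq^*$-decreasing sequence of length $\fp$ that meets each of them, and extend it to a free ultrafilter. So $\fp<\fn$. Hence $\w_1<\fp=\fs$ implies (iv), and therefore (i) and (ii).

If $\fh<\fs$, then $\fn\le\fs$ by Lemma~\ref{l:novak}, so (iii) fails.

Under CH there is a Banach space whose dual ball is Corson compact and carries a measure of uncountable Maharam type. This example is due to Kalenda and Plebanek, see \cite[Corollary~4.4]{Ple} and \cite[\S2.7]{AMRR}. Corson compacta are sequentially compact and CH gives $\fs=\w_1$, so (iii) fails again.
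\end{proof}

The inequality $\fh<\fs$ is consistent by \cite{She}. The statements (i) and (ii) also fail in the model of Dordal \cite{Dor}, where $\fh=\w_2$ and there is a base tree without cofinal branches, so that $\fn\le\fs$ by Lemma~\ref{l:novak}.

\section{Proofs of Theorems~\ref{t:general} and \ref{t:ssp}}\label{s:general}

Two of the remaining examples follow one scheme. Let $D$ be the disjoint union of nonempty finite sets $D_n$, $n\in\w$, and let $\mu_n$ be the uniform probability measure on $D_n$. For $t\subseteq\w$ put $D[t]=\bigcup_{n\in t}D_n$. A {\em selector} is an infinite set $x\subseteq D$ that meets each $D_n$ in at most one point. We write $\dom x=\{n:x\cap D_n\ne\emptyset\}$.

\begin{lemma}\label{l:stone}
Let $T$ be a base tree, and let $a_t\subseteq D[t]$, $t\in T$, be sets such that
\begin{enumerate}
\item[$(\dag)$] $\liminf_{n\in t}\mu_n(a_t)>0$ for every $t\in T$;
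\item[$(\ddag)$] for every selector $x$ there is a node $u\subseteq^*\dom x$ such that $x\cap a_t$ is finite for all $t\in\dn u$.
\end{enumerate}
Let $K$ be the Stone space of the algebra of subsets of $D$ generated by the finite sets and the sets $a_t$. Regard $D$ as a dense set of isolated points of $K$. Then every sequence in $D$ has a subsequence converging in $K$, and $P(K)$ is not selectively sequentially pseudocompact.
\end{lemma}

\begin{proof}
A sequence of distinct points of $K$ converges if and only if, for every $t\in T$, it is eventually inside or eventually outside the clopen set $\overline{a_t}$.

Every infinite subset of $D$ contains a selector $x$. Take $u$ as in $(\ddag)$. The infinite set $x\cap D[u]$ has finite intersection with $a_t$ if $t\in\dn u$, and also if $t$ is almost disjoint from $u$. Fewer than $\fh$ nodes $t$ remain. So, by (F2), an infinite subset of $x\cap D[u]$ converges in $K$.

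For the second assertion, consider the nonempty open sets
\[
O_n=\big\{\nu\in P(K):\nu(\{d\})>(1-2^{-n})\mu_n(\{d\})\mbox{ for all }d\in D_n\big\}.
\]
Let $\nu_n\in O_n$ for $n\in\w$. Then $\nu_n\ge(1-2^{-n})\mu_n$, so $|\nu_n(\overline{a_t})-\mu_n(a_t)|\le2^{-n}$ for all $t\in T$. Given an infinite set $M\subseteq\w$, choose a node $t\subsetneq^*M$. Since $\mu_n(a_t)=0$ for $n\notin t$, the condition $(\dag)$ shows that $(\nu_n(\overline{a_t}))_{n\in M}$ diverges. So $(\nu_n)_{n\in\w}$ has no convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ssp}]
Let $T$ be any base tree and let $D_n=\{-1,1\}^n$. Using the vectors of Section~\ref{s:key}, put
\[
a_t=\bigcup_{n\in\w}\{\theta\in D_n:\langle\theta,f_t(n)\rangle\ne0\}\qquad(t\in T).
\]
Then $a_t\subseteq D[t]$ and $\mu_n(a_t)=\frac12$ for almost all $n\in t$, so $(\dag)$ holds.

Let $x=\{\theta_k:k\in\w\}$ be a selector, where $\theta_k\in D_{n_k}$ and $n_0<n_1<\cdots$. The functionals $\psi_k(f)=\langle\theta_k,f(n_k)\rangle$ form a block sequence. By Lemma~\ref{l:key}, there is a node $u\in\DD_\psi$ with $u\subseteq^*\dom x$. For $t\in\dn u$ the numbers $\psi_k(f_t)\in\{-2,0,2\}$ tend to $0$, so $x\cap a_t$ is finite. This proves $(\ddag)$.

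Let $K$ be the compactum of Lemma~\ref{l:stone}. Every nonempty open subset of $K$ meets $D$, so $K$ is selectively sequentially pseudocompact. By the same lemma, $P(K)$ is not.
\end{proof}

To make the whole space $K$ sequentially compact, we use one more elementary fact.

\begin{lemma}\label{l:laminar}
Let $\mathcal E$ be a family of subsets of $\w$, any two of which are nested or disjoint. Then there is an infinite set $M\subseteq\w$ such that for every $E\in\mathcal E$ one of the sets $M\cap E$, $M\setminus E$ is finite.
\end{lemma}

\begin{proof}
Call a triple $i<j<k$ red if some member of $\mathcal E$ contains $i$ and $k$ but not $j$. Suppose that all triples from $i<j<k<l$ are red. Choose $E,E',E''\in\mathcal E$ with
\[
i,k\in E\not\ni j,\qquad j,l\in E'\not\ni k,\qquad i,l\in E''\not\ni j.
\]
Since $l\in E'\cap E''$ and $j\in E'\setminus E''$, we have $E''\subseteq E'$. So $i\in E\cap E'$, while $k\in E\setminus E'$ and $j\in E'\setminus E$. This is a contradiction.

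By Ramsey's theorem, there is an infinite set $M$ without red triples. Each set $M\cap E$ is then an interval of $M$, so it is finite or cofinite in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We treat the three hypotheses in turn.
\smallskip

\noindent{\em Case {\rm(a)}: $\fn\le\fs$.} Theorem~\ref{t:main} gives even a convex example. By Lemma~\ref{l:novak}, this case includes $\fh<\fs$.
\smallskip

\noindent{\em Case {\rm(b)}: $\fp=\fh$.} Let $|D_n|=n+1$ and fix a base tree $T'$. By (F3), assign to each selector $x$ a node $t_x\in T'$ with $t_x\subseteq^*\dom x$, so that distinct selectors get distinct nodes. By recursion on $\alpha<\fh$ we construct maximal almost disjoint families $T_\alpha$ and sets $a_u\subseteq D[u]$, $u\in T_\alpha$, such that every $u\in T_\alpha$ satisfies:
\begin{enumerate}
\item[(1)] $\lim_{n\in u}\mu_n(a_u)=1$;
\item[(2)] for every $\beta<\alpha$ there is $v\in T_\beta$ with $u\subsetneq^*v$ and $a_u\subseteq^*a_v$;
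\item[(3)] $u\subseteq^*t$ for some $t\in T'_\alpha$, and if $t=t_x$ for a selector $x$, then $a_u\cap x=\emptyset$.
\end{enumerate}
At step $\alpha$ it suffices to show that the sets $u$ admitting such a set $a_u$ form a dense family.

Since $\alpha<\fh$, every infinite set has an infinite subset $M$ for which there are $t\in T'_\alpha$ and $v_\beta\in T_\beta$, $\beta<\alpha$, with $M\subseteq^*t$ and $M\subsetneq^*v_\beta$. Let $x$ be the selector with $t_x=t$ if there is one, and let $x=\emptyset$ otherwise. Let $C$ be the countable set of all pairs $(n,b)$ with $n\in M$ and $b\subseteq D_n\setminus x$. Consider its subsets
\[
\{(n,b)\in C:b\subseteq a_{v_\beta}\}\quad(\beta<\alpha),\qquad\{(n,b)\in C:\mu_n(b)>1-\tfrac1l\}\quad(l\ge1).
\]
Any finitely many of them have infinite intersection, because $\mu_n(x)\to0$ and $\lim_{n\in M}\mu_n(a_{v_\beta})=1$ for each $\beta$. There are fewer than $\fp$ of these sets, so they have an infinite pseudointersection. Each $n$ occurs in only finitely many pairs, so we may take this pseudointersection in the form $\{(n,b_n):n\in u\}$ with $u\subseteq M$ infinite. Then $u$ and $a_u=\bigcup_{n\in u}b_n$ satisfy (1)--(3). This completes the recursion.

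As in Lemma~\ref{l:refine}, each member of $T'_\alpha$ almost contains a member of $T_\alpha$, and $T=\bigcup_{\alpha<\fh}T_\alpha$ is a base tree. The condition (1) gives $(\dag)$. If $x$ is a selector and $t_x\in T'_\alpha$, then by (2) and (3) any $u\in T_\alpha$ with $u\subseteq^*t_x$ witnesses $(\ddag)$. Let $K$ be the compactum of Lemma~\ref{l:stone}. Then $P(K)$ is not sequentially compact, and every sequence in $D$ has a convergent subsequence.

It remains to consider a sequence $(y_k)_{k\in\w}$ of distinct points of $K\setminus D$. For $u\in T$ put $E_u=\{k:y_k\in\overline{a_u}\}$. If $u\subseteq^*v$, then $a_u\subseteq^*a_v$ and so $E_u\subseteq E_v$. If $u$ and $v$ are almost disjoint, then $a_u\cap a_v$ is finite and so $E_u\cap E_v=\emptyset$. Lemma~\ref{l:laminar} now gives a convergent subsequence. Hence $K$ is sequentially compact.
\smallskip

\noindent{\em Case {\rm(c)}: $\fs$ is not a caliber of Radon measures.} Take a compactum $L$, a measure $\mu\in P(L)$ and closed sets $F_\alpha\subseteq L$, $\alpha<\fs$, of positive measure such that each point of $L$ belongs to $F_\alpha$ for fewer than $\fs$ indices $\alpha$. Put
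\[
K=\big\{z\in2^{\fs}:\mbox{some point of $L$ lies in all the sets $F_\alpha$ with $z(\alpha)=1$}\big\}.
\]
By the compactness of $L$, the set $K$ is closed in $2^{\fs}$. Each point of $K$ has support of size less than $\fs$. Since $\cf(\fs)>\w$, (F2) shows that $K$ is sequentially compact.

For $n\in\w$ define $h_n:L\to K$ by letting $h_n(y)(\alpha)=1$ if and only if $y\in F_\alpha$ and $n\in Z_\alpha$. Preimages of clopen sets under $h_n$ are Borel, so the formula $\nu_n(f)=\mu(f\circ h_n)$, $f\in C(K)$, defines a measure $\nu_n\in P(K)$. We have
\[
\nu_n(\{z\in K:z(\alpha)=1\})=\mu(F_\alpha)\mathbf 1_{Z_\alpha}(n).
\]
As $(Z_\alpha)_{\alpha<\fs}$ is splitting, $(\nu_n)_{n\in\w}$ has no convergent subsequence.

This case includes $\fs=\fc$. Indeed, write $[0,1]=\{r_\beta:\beta<\fc\}$. By (F1), for each $\alpha<\fc$ there is a closed set $F_\alpha\subseteq[0,1]$ of positive Lebesgue measure that misses $\{r_\beta:\beta\le\alpha\}$. Then $r_\beta\in F_\alpha$ only if $\alpha<\beta$.
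\smallskip

Finally, suppose that $\fc\le\w_2$. If $\fh=\w_1$, then (b) holds. Otherwise $\fh=\fs=\fc$, and (c) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arg}
S.~Argyros, \emph{On nonseparable Banach spaces}, Trans. Amer. Math. Soc. \textbf{270} (1982), 193--216.

\bibitem{AMN}
S.~Argyros, S.~Mercourakis, S.~Negrepontis, \emph{Functional-analytic properties of Corson-compact spaces}, Studia Math. \textbf{89} (1988), 197--229.

\bibitem{AMRR}
A.~Avil\'es, G.~Mart\'inez-Cervantes, J.~Rodr\'iguez, A.~Rueda Zoca, \emph{Topological properties in tensor products of Banach spaces}, {\tt arXiv:2202.00371}.

\bibitem{BPS}
B.~Balcar, J.~Pelant, P.~Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{BG}
T.~Banakh, S.~Gabriyelyan, \emph{A simple Efimov space with sequentially-nice space of probability measures}, {\tt arXiv:2110.09062}.

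\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Die}
J.~Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, New York, 1984.

\bibitem{DAS}
A.~Dorantes-Aldama, D.~Shakhmatov, \emph{Selective sequential pseudocompactness}, Topology Appl. \textbf{222} (2017), 53--69.

\bibitem{Dor}
P.L.~Dordal, \emph{A model in which the base-matrix tree cannot have cofinal branches}, J. Symbolic Logic \textbf{52} (1987), 651--664.

\bibitem{Fre}
D.H.~Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, Colchester, 2002.

\bibitem{HO}
J.~Hagler, E.~Odell, \emph{A Banach space not containing $\ell_1$ whose dual ball is not weak$^*$ sequentially compact}, Illinois J. Math. \textbf{22} (1978), 290--294.

\bibitem{Hay}
R.~Haydon, \emph{On Banach spaces which contain $\ell^1(\tau)$ and types of measures on compact spaces}, Israel J. Math. \textbf{28} (1977), 313--324.

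\bibitem{HLO}
R.~Haydon, M.~Levy, E.~Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. \textbf{100} (1987), 94--98.

\bibitem{KS}
P.~Koszmider, Z.~Silber, \emph{Countably tight dual ball with a nonseparable measure}, {\tt arXiv:2312.02750}.

\bibitem{MPZ}
W.~Marciszewski, G.~Plebanek, K.~Zakrzewski, \emph{Digging into the classes of $\kappa$-Corson compact spaces}, {\tt arXiv:2107.02513}.

\bibitem{Ple}
G.~Plebanek, \emph{Convex Corson compacta and Radon measures}, Fund. Math. \textbf{175} (2002), 143--154.

\bibitem{PS}
G.~Plebanek, D.~Sobota, \emph{Countable tightness in the spaces of regular probability measures}, Fund. Math. \textbf{229} (2015), 159--169.

\bibitem{RW}
W.~Ruess, D.~Werner, \emph{Structural properties of operator spaces}, Acta Univ. Carolin. Math. Phys. \textbf{28}:2 (1987), 127--136.

\bibitem{She}
S.~Shelah, \emph{On cardinal invariants of the continuum}, in: Axiomatic Set Theory, Contemp. Math. \textbf{31}, Amer. Math. Soc., 1984, 183--207.

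\bibitem{Tal}
M.~Talagrand, \emph{Sur les espaces de Banach contenant $\ell^1(\tau)$}, Israel J. Math. \textbf{40} (1981), 324--330.

\end{thebibliography}

\end{document}
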